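\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\calq}{\mathcal{Q}}
\newcommand{\link}[1]{\xrightarrow{\;#1\;}}

\begin{document}

\title{Market-Wide Reservations and the Limits of Strategy-Proof Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affirmative action laws often govern both who is appointed in a market and who is placed at each institution. Rules of the first kind cut across institutional capacities, and so fall outside the matroid conditions used to make deferred acceptance strategy-proof. We show that the two levels can nevertheless be combined. For any substitutable rules that obey the law of aggregate demand, \textit{select-list deferred acceptance} is stable at both levels and weakly group strategy-proof. It implements the Indian rule that a reserved-category candidate selected on merit is not counted against her quota, wherever she is placed. We then determine all systems of quotas on types and institutions that admit a stable and strategy-proof mechanism: they are exactly the bihierarchies. For every other system, once one ordinary institution is added, no strategy-proof mechanism is stable even if each cap may be adjusted by a fixed fraction of the size of the market.
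\end{abstract}

\maketitle

\section{Introduction}

In \textit{Indra Sawhney (1992)}, the Supreme Court of India held that \textit{vertical reservations} (VR) operate over and above the open competition: a member of a protected category who is selected on merit is not counted against the quota of her category. \textit{Horizontal reservations} (HR), such as those for women, are only minimum guarantees. \textit{Saurav Yadav (2020)} settled how the two policies interact, and \citet{SY22} showed that for identical positions its mandates single out the \textit{two-step meritorious horizontal} (2SMH) choice rule.

Most large recruitments, however, cover many different jobs. A candidate who qualifies on merit may then ``migrate'' to a reserved position at a job she likes better, and the treatment of such candidates has been litigated for decades. \citet{SY24} propose to apply the Court's mandates at each job separately. They prove that the only strategy-proof way to do so is \textit{2SMH-DA}, the deferred acceptance (DA) algorithm of \citet{GS62} with the 2SMH rule at every job.

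\subsection{The Problem: Reservations for the Recruitment as a Whole}

Under 2SMH-DA, a candidate who migrates uses up a reserved position. This agrees with the way positions are counted in \textit{Ramesh Ram (2010)}, which governs the civil services. It does not agree with \textit{Tripurari Sharan (2018)}, which governs medical admissions. There, a migrating candidate continues to count as an open selection, so that the quota of her category in the recruitment as a whole remains intact.\footnote{Our account of the case law follows \citet[Appendix A]{SY24}. We take no position on which count the law ought to use.} The difference can be large. In Example \ref{ex:collapse} below, the recruitment-wide count gives a protected category three quarters of the positions. 2SMH-DA gives it one half, which is what it would receive with no reservations at all.

The procedures used to enforce the recruitment-wide count are flawed. As \citet{SY24} show, the one mandated by the Court can place a candidate below a less meritorious member of her own category. Another lets a candidate enlarge the share of her category by claiming a seat she does not intend to keep.

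There is a mathematical reason for the difficulty. A limit on the members of a group who are appointed anywhere overlaps with the capacity of every job, without containing it or being contained in it. Such constraints do not form a matroid, and so the general theory of strategy-proof matching under constraints \citep{KTY18} does not apply to them. The same structure arises when visas, vouchers or scholarships are rationed by group and their holders then compete for places.

\subsection{A Resolution via the SL-DA Mechanism}

We allow one choice rule to govern who is appointed and another to govern the allotment of jobs. In \textit{select-list deferred acceptance} (SL-DA), the first rule draws up a list, and the individuals on the list apply to jobs as in DA. Anyone who is rejected by all her acceptable jobs withdraws, and the list is then refilled.

Suppose that both rules are substitutable and obey the law of aggregate demand. They need not be related in any other way. Then SL-DA is stable at both levels and produces the best stable list (Theorem \ref{thm:opt}), and no coalition can misreport so that all its members gain (Theorem \ref{thm:sp}). This holds even though an individual-optimal stable matching need not exist and different stable matchings may appoint different people. Any other stable and strategy-proof mechanism must agree with SL-DA whenever a position that anyone may fill is left vacant (Theorem \ref{thm:unique}). Applied to India, the mechanism enforces the recruitment-wide count, accommodates overlapping HR protections at both levels, and respects merit within each category (Theorem \ref{thm:india}).

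\subsection{Characterizing the Quotas That Can Be Combined}

One would like to go further, with quotas for a state, a university or a cadre as well. We determine exactly how far one can go. Consider any system of caps on sets of type--job pairs. Theorem \ref{thm:class} shows that a stable and strategy-proof mechanism always exists if and only if the system is a \textit{bihierarchy}. Such a system has three kinds of quotas: type quotas within a job, regional caps, and market-wide type quotas. The first two kinds are familiar. The third is the one that SL-DA adds, and there is no fourth.

The nonexistence of stable matchings is often a mere rounding problem, which disappears when caps are adjusted by a few seats \citep{NV18}. Theorem \ref{thm:linear} shows that, once incentives matter, the boundary we identify is of a different nature. Take any system that is not a bihierarchy and add one ordinary job. Then there are arbitrarily large markets, with $N$ individuals, in which no strategy-proof mechanism is stable even if every cap may be adjusted by $N/40$ after preferences are reported. The necessary adjustment is thus either zero or linear in the size of the market.

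\subsection{Organization of the Paper}

Section \ref{sec:model} presents the model and Section \ref{sec:stable} the notion of stability. Section \ref{sec:mech} introduces SL-DA and applies it to India. Section \ref{sec:quotas} classifies quota systems and discusses related work. Section \ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Model}\label{sec:model}

Let $I$ be a finite set of individuals and $J$ a finite set of jobs. Each individual $i$ has a strict preference $\succ_i$ over $J\cup\{\emptyset\}$, with weak part $\succeq_i$. Job $j$ is \textit{acceptable} to her if $j\succ_i\emptyset$. We write $P$ for a preference profile.

A \textit{matching} is a set $\mu\subseteq I\times J$ in which each individual appears at most once. We write $\mu(i)$ for the job of $i$, with $\mu(i)=\emptyset$ if she has none, and $S(\mu)$ for the set of \textit{appointed} individuals. The matching is \textit{individually rational} if $\mu(i)\succeq_i\emptyset$ for all $i$.

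A \textit{mechanism} $\psi$ assigns a matching to each profile. It is \textit{weakly group strategy-proof} if there are no nonempty $G\subseteq I$ and profiles $P,P'$, equal outside $G$, such that every $i\in G$ strictly prefers $\psi(P')(i)$ to $\psi(P)(i)$ under $P$. It is \textit{strategy-proof} if this holds whenever $|G|=1$.

\subsection{Selection and Allotment Rules}

A \textit{choice rule} $f$ on a finite set assigns to each subset $Y$ a set $f(Y)\subseteq Y$.

\begin{definition}
A choice rule $f$ is \textit{regular} if, whenever $Y\subseteq Y'$,
\begin{enumerate}
\item \textit{substitutability}: $Y\setminus f(Y)\subseteq Y'\setminus f(Y')$, and
\item \textit{the law of aggregate demand}: $|f(Y)|\le|f(Y')|$.
\end{enumerate}
\end{definition}

A policy consists of two regular rules. The \textit{selection rule} $D$, defined on subsets of $I$, says who may be appointed. The \textit{allotment rule} $C$, defined on subsets of $I\times J$, says which applications are accepted.

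The allotment rule is \textit{separable} if each job $j$ chooses among its own applicants by a regular rule $C_j$. In that case, job $j$ is \textit{acceptant} with capacity $q_j$ if $|C_j(Y)|=\min\{q_j,|Y|\}$ for every $Y\subseteq I$. We need nonseparable rules only to accommodate regional caps.

\subsection{VR and HR Policies}\label{sec:2smh}

In India, each individual belongs to at most one reserved category and has a set of traits. Positions are divided into an open category, for which everyone is eligible, and reserved categories, for which only their members are eligible. Within each category $v$, some positions are protected for particular traits. Let $n^v(Y)$ be the largest number of these positions that can be given to distinct members of $Y$ who have the required traits.

To fill category $v$, go down the merit list of eligible applicants and take each one who raises the value of $n^v$ on the set taken so far. Then fill the remaining positions of the category with eligible applicants by merit. The 2SMH rule fills the open category in this way, and then fills each reserved category from the applicants who remain. We use two known facts.

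\begin{enumerate}
\item[(F1)] The rule that maps a set of applicants to the set chosen by 2SMH is regular \citep[Appendix C]{SY24}.
\item[(F2)] For each set of applicants, the 2SMH outcome is the only one that satisfies the \textit{Saurav Yadav axioms}: non-wastefulness, maximal accommodation of HR protections, no justified envy, and compliance with VR protections \citep[Theorem 3]{SY22}.
\end{enumerate}
Our proofs use only one of these axioms. \textit{No justified envy} says that if $i$ is chosen in category $v$, and an unchosen applicant $i'$ is eligible for $v$ and has higher merit, then replacing $i$ by $i'$ lowers $n^v$.

The \textit{completed} 2SMH rule runs 2SMH and then gives any unfilled positions to the remaining applicants by merit. It is acceptant and regular (Lemma \ref{lem:completed}).

\section{Reservations at Two Levels as a Stable Assignment Problem}\label{sec:stable}

\subsection{What Is Lost When Each Job Is Treated Separately}

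\begin{example}\label{ex:collapse}
There are $k$ jobs, where $k$ is even. Each has one open position and one position reserved for category $c$. Everyone finds all jobs acceptable and ranks them in the order $1,\dots,k$. The common merit list is
\[g_1,\ s_1,\ g_2,\ s_2,\ \dots,\ g_{2k},\ s_{2k},\]
where each $s_t$ belongs to $c$ and each $g_t$ belongs to no reserved category.

Under 2SMH-DA, job 1 chooses $g_1$ and $s_1$, job 2 then chooses $g_2$ and $s_2$, and so on. Category $c$ receives $k$ positions, and the matching is the same as it would be without reservations.

Now treat the recruitment as a whole. The $k$ open selections include $s_1,\dots,s_{k/2}$. The $k$ reserved selections come over and above these, so category $c$ is entitled to $3k/2$ positions. \qed
\end{example}

The recruitment-wide count is not a matroid constraint on individual--job pairs. Suppose that jobs $x$ and $y$ have one position each, and that at most one of two general candidates $g,g'$ may be appointed. Let $s$ be a reserved-category candidate. Both $\{(g,x)\}$ and $\{(s,x),(g',y)\}$ are feasible, yet no pair in the larger set can be added to the smaller one. We therefore keep the two levels as two distinct rules.

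\subsection{Double Stability}

\begin{definition}
A matching $\mu$, with $S=S(\mu)$, is \textit{doubly stable} if
\begin{enumerate}
\item it is individually rational,
\item $C(\mu)=\mu$ and $D(S)=S$, and
\item there is no pair $(i,j)$ such that
\[j\succ_i\mu(i),\qquad (i,j)\in C(\mu\cup\{(i,j)\}),\qquad i\in D(S\cup\{i\}).\]
\end{enumerate}
A mechanism is doubly stable if all its outcomes are.
\end{definition}

An appointed individual can thus claim any job that would choose her. An individual who is not appointed must also be entitled to selection. If $D$ selects everyone, this is ordinary stability. In general, two standard properties of stable matchings are lost.

\begin{example}\label{ex:two}
Individuals $a$ and $b$ both want the single position at job $x$. The selection rule chooses one individual and favors $a$, whereas the job favors $b$. Both $\{(a,x)\}$ and $\{(b,x)\}$ are doubly stable. Hence there is no individual-optimal doubly stable matching, and the set of appointed individuals is not invariant. \qed
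\end{example}

\section{Proposed Mechanism: SL-DA}\label{sec:mech}

\subsection{The Mechanism and Its Properties}

\begin{quote}
\textbf{Select-List Deferred Acceptance} $\varphi$\smallskip

\noindent Initially, nobody has applied or withdrawn.\smallskip

\noindent\textbf{Step $k\ge 1$.} The \textit{select list} is the choice of $D$ from the individuals who have not withdrawn. Each individual on the list who has no application on hold applies to her best acceptable job among those that have not rejected her. If there is no such job, she withdraws. Of all the applications made so far, those chosen by $C$ are held and the others are rejected.\smallskip

\noindent The procedure ends at the first step in which nobody applies or withdraws. The applications on hold form the matching $\varphi(P)$.
\end{quote}

An individual is \textit{invited} if she appears on the select list at some step. By substitutability, she then stays on it unless she withdraws, and rejections are permanent. The procedure takes at most $|I|(|J|+1)+1$ steps.

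\begin{theorem}\label{thm:opt}
The matching $\mu=\varphi(P)$ is doubly stable. If $\nu$ is any doubly stable matching at $P$, then
\begin{enumerate}
\item[(i)] $D(S(\mu)\cup S(\nu))=S(\mu)$,
\item[(ii)] $\mu(i)\succeq_i\nu(i)$ for every $i\in S(\mu)$, and
\item[(iii)] $|\mu|=|\nu|$; if $C$ is separable, each job has the same number of appointees under both.
\end{enumerate}
\end{theorem}

Part (i) says that SL-DA appoints the stable list that the selection rule likes best. It need not be the one that a given individual likes best, as individual $b$ in Example \ref{ex:two} shows. Moreover, an individual's applications determine who withdraws, and hence which new competitors are invited. Even so, there is no gain from misreporting.

\begin{theorem}\label{thm:sp}
For all regular selection and allotment rules, SL-DA is weakly group strategy-proof.
\end{theorem}

In Example \ref{ex:two}, always favoring $b$ is also doubly stable and strategy-proof. The next result shows that such alternatives disappear as soon as there is a spare position.

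\begin{theorem}\label{thm:unique}
Let $C$ be separable, and let $\psi$ be doubly stable and strategy-proof. Then $\psi(P)=\varphi(P)$ under any one of the following conditions:
\begin{enumerate}
\item[(a)] some acceptant job has a vacancy under $\varphi(P)$;
\item[(b)] SL-DA invites every individual at $P$;
\item[(c)] $\psi$ and $\varphi$ appoint the same individuals at every profile.
\end{enumerate}
\end{theorem}

Fix $D$ and let the set of jobs vary. By (a), SL-DA is the only doubly stable and strategy-proof mechanism that is unaffected by the addition of a job that nobody finds acceptable. Condition (b) always holds when $D$ selects everyone. It therefore recovers, as far as job assignments are concerned, the uniqueness of 2SMH-DA.

\subsection{Application to India}

Let $D$ be the 2SMH rule for the recruitment as a whole. It uses the merit list of the recruitment, and each of its VR and HR quotas is the sum of the corresponding quotas of the jobs. Let each job use the completed 2SMH rule, with its own quotas and possibly its own merit list.

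\begin{theorem}\label{thm:india}
With these rules, SL-DA is weakly group strategy-proof, and its outcome has the following properties at every profile.
\begin{enumerate}
\item[(i)] The appointed individuals are the recruitment-wide 2SMH choice from all individuals who have not withdrawn. Nobody who finds every job acceptable withdraws.
\item[(ii)] The appointees of each job are its completed 2SMH choice from all invited individuals who weakly prefer that job to their assignments.
\item[(iii)] Suppose that all merit lists coincide. Let $i'$ have higher merit than $i$, be eligible for every category for which $i$ is eligible, and have all the traits of $i$. Then $i'$ does not prefer the assignment of $i$ to her own.
\end{enumerate}
\end{theorem}

By (F2), the Saurav Yadav axioms hold for the recruitment as a whole among those who have not withdrawn. If everyone accepts every job, the people appointed are exactly those whom the Court prescribes for identical positions, however the recruitment is divided into jobs. In Example \ref{ex:collapse}, category $c$ receives its $3k/2$ positions. Part (iii) contains the principle of \textit{inter se merit}.

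The mechanism distinguishes the category under which a candidate is \textit{counted} from the category of the position she \textit{holds}. A candidate counted as an open selection may hold a reserved position at a better job. Her category keeps its places on the select list, but acquires no right to any particular vacated seat. Claiming a seat without intending to keep it is of no use either, because the procedure never consults how an appointee ranks the jobs below her own.

Two qualifications are in order. First, the protections at a job can be invoked only by invited individuals, and a reserved position that none of them claims is filled by merit. Example \ref{ex:collapse} shows that the job-by-job axioms must yield in some such way if the recruitment-wide count is to hold. Second, a place on the list does not compel a particular job to accept a candidate, so a candidate who accepts only some jobs may go unplaced.

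\section{Beyond India: Which Quotas Can Be Combined?}\label{sec:quotas}

\subsection{Quota Systems}

Fix a finite set $T$ of types and a set $J$ of at least two jobs. A \textit{quota} is a nonempty set $Q\subseteq T\times J$. A \textit{quota system} $\calq$ is a family of quotas that includes the \textit{capacity} $T\times\{j\}$ of every job. A quota is \textit{market-wide} if it has the form $G\times J$, \textit{regional} if it has the form $T\times K$, and \textit{local} if it has the form $G\times\{j\}$. It \textit{avoids} job $j$ if it is disjoint from $T\times\{j\}$.

A \textit{market} for $\calq$ specifies a finite set of individuals, a type for each, and a cap $b_Q\in\{0,1,\dots,\infty\}$ for each quota. Quota $Q$ \textit{covers} the pair $(i,j)$ if $(t,j)\in Q$ for the type $t$ of $i$. A quota with a finite cap is \textit{active}, and the market also specifies a strict priority order over the individuals whose types occur in it. If one active quota contains another, their orders must agree where both are defined. Otherwise the orders are arbitrary. A quota is \textit{filled} by a matching if it covers exactly $b_Q$ of its pairs.

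\begin{definition}
A matching $\mu$ is \textit{stable} if it is individually rational, exceeds no cap, and has the following property. Whenever $j\succ_i\mu(i)$, some active quota that covers $(i,j)$ is filled by individuals who all have higher priority than $i$ in that quota.
\end{definition}

Two quotas \textit{cross} if they intersect and neither contains the other.

\begin{definition}
A quota system is a \textit{bihierarchy} if no two of its market-wide quotas cross, and no two of its other quotas cross.
\end{definition}

In a bihierarchy, a quota that is not market-wide crosses no capacity, so it is regional or local. Market-wide quotas may cross regional and local quotas freely.

\subsection{The Characterization}

\begin{theorem}\label{thm:class}
For any quota system $\calq$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\calq$ is a bihierarchy.
\item[(ii)] Every market for $\calq$ has a stable and weakly group strategy-proof mechanism.
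\item[(iii)] Every market for $\calq$ has a stable and strategy-proof mechanism.
\item[(iv)] Every market for $\calq$ has a stable matching at every profile.
\end{enumerate}
The mechanism in (ii) can be taken to be SL-DA.
\end{theorem}

In particular, a quota for a proper subset of the types can be imposed on a single job or on the whole market, but on no unit in between.

\subsection{Small Adjustments Do Not Help}

A matching is \textit{$n$-stable} if it is stable after each finite cap is changed by at most $n$. A mechanism is $n$-stable if all its outcomes are. The changes may depend on the reported preferences.

We also allow \textit{random} mechanisms, which assign a lottery over matchings to each profile. A random mechanism is $n$-stable if its outcome is $n$-stable with probability one. It is strategy-proof if the lottery an individual obtains by reporting truthfully first-order stochastically dominates any other lottery she can obtain.

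Call a job \textit{ordinary} if it is avoided by every quota except its own capacity and the market-wide quotas. Adding an ordinary job to a system, and extending the market-wide quotas to it, does not affect whether the system is a bihierarchy.

\begin{theorem}\label{thm:linear}
Suppose that $\calq$ is not a bihierarchy and has at least three jobs, one of which is ordinary. For every integer $n\ge1$, there is a market for $\calq$ with at most $40n$ individuals in which no mechanism, deterministic or random, is both strategy-proof and $n$-stable.
\end{theorem}

The proof uses at most four active quotas and preference lists of length at most two. For a group quota on an intermediate unit, its priorities take a form common in India: a single merit list, modified at two jobs in favor of the holders of one trait. The theorem concerns mechanisms that always respect priorities, and says nothing about those that occasionally violate them.

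\subsection{Related Literature in Matching Theory and Market Design}

Our starting point is \citet{SY22,SY24}. Recent work refines the reservation rule used within an institution \citep{AT26,DIY26}. Our concern is with a second rule that binds across institutions.

Doubly stable matchings can be viewed as stable outcomes of a supply chain that runs from the selecting authority, through the individuals, to the jobs. Theorem \ref{thm:opt} adapts the fixed-point theory of \citet{Fleiner03}, \citet{HM05}, \citet{Ostrovsky08} and \citet{HK12}, and we claim little novelty for it. The incentive theorems of that literature, including \citet{HK09}, concern agents at an end of the chain. Our individuals are in the middle. The proof of Theorem \ref{thm:sp} extends the counting argument behind those results to individuals whose entry depends on the reports of others. The proof of Theorem \ref{thm:unique} modifies the truncation argument of \citet{AB94}.

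Third parties with quotas have appeared in other matching models. \citet{FMNO11} study stable outcomes when an institution can hire a limited number of matched pairs. In \citet{BCG20}, agents are attached to institutions that have quotas, and objects rank institutions rather than agents. Fair assignments may fail to exist there, and a nested DA algorithm yields a fair and strategy-proof mechanism under an over-demand condition. \citet{KLSYY23} handle general hereditary constraints by admitting students in batches according to a master list, at some cost in fairness. Under SL-DA, early and late invitees compete for jobs on equal terms, and no condition on demand is needed.

Local quotas are treated by \citet{Abdul05}, nested common quotas by \citet{BFIM10}, and M$^\natural$-convex constraints by \citet{KTY18}. The closest antecedent of Theorem \ref{thm:class} is \citet{KK18}. Using a different notion of stability, they show that regional caps admit a stable and strategy-proof mechanism exactly when the regions form a hierarchy. \citet{HKY22} show that type ceilings for school districts are incompatible with constrained efficiency, individual rationality and strategy-proofness. Bihierarchies, and odd cycles as the obstruction to them, come from the work of \citet{BCKM13} on implementing random assignments. Theorem \ref{thm:class} shows that the same structure governs stability and incentives.

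Finally, \citet{NV18} and \citet{Csaji25} restore stability under couples and common quotas by adjusting caps by amounts that do not grow with the number of applicants. Theorem \ref{thm:linear} shows that in our model such results have no strategy-proof counterpart.

\section{Conclusion}\label{sec:conclusion}

The Indian dispute over migration is in part a dispute about the unit to which reservations apply. If the unit is the job, 2SMH-DA is the answer. If the law also applies to the recruitment as a whole, that mechanism can erase the entire benefit of counting reservations over and above the open competition. A select list restores this benefit without sacrificing strategy-proofness or merit within categories.

The same device works for any pair of regular rules. For quotas, it supplies the last case in which stability and strategy-proofness can be guaranteed together. A legislature that wants group quotas for intermediate units, or quotas for crossing groups, must give up one of these guarantees, and adjusting the caps by a few seats will not spare it that choice.

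\appendix

\section{Additional Terminology and Auxiliary Results}

Every regular rule $f$ is unaffected by the removal of rejected elements:
\begin{equation}\label{eq:irc}
f(Y')\subseteq Y\subseteq Y'\quad\Longrightarrow\quad f(Y)=f(Y').
\end{equation}
Indeed, substitutability gives $f(Y')\subseteq f(Y)$, and the law of aggregate demand gives $|f(Y)|\le|f(Y')|$.

\subsection{Moves}

A \textit{move} of individual $i$ is either an application $(i,j)$ with $j\in J$ or the withdrawal $(i,\emptyset)$. For any set $M$ of moves, let $A(M)$ be its applications and $E(M)$ the set of individuals whose withdrawals it contains. Define
\begin{align*}
H(M)&=C(A(M)), & R(M)&=A(M)\setminus H(M),\\
L(M)&=D(I\setminus E(M)), & V(M)&=E(M)\cup L(M).
\end{align*}
These are the held applications, the rejected applications, the select list, and the invited individuals.

Given $P$, the move $(i,x)$ is \textit{due} at $M$ if $i\in V(M)$, $x\succeq_i\emptyset$, and $(i,j)\in R(M)$ for every job $j\succ_i x$. Let $F_P(M)$ be the set of due moves. Individual $i$ is \textit{pending} at $M$ if she has a due move that is not in $M$. Finally, let
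\[\delta_i(M)=\mathbf 1\{i\in L(M)\}-|\{j:(i,j)\in H(M)\}|,\qquad
\delta(M)=\sum_{i\in I}\delta_i(M)=|L(M)|-|H(M)|.\]

\begin{lemma}\label{lem:mono}
If $M\subseteq M'$, then $R(M)\subseteq R(M')$, $V(M)\subseteq V(M')$ and $F_P(M)\subseteq F_P(M')$. Moreover $|L(M)|\ge|L(M')|$ and $|H(M)|\le|H(M')|$, so that $\delta(M)\ge\delta(M')$.
\end{lemma}

\begin{proof}
The first inclusion is the substitutability of $C$. The complement of $V(M)$ is the set that $D$ rejects from $I\setminus E(M)$, and by the substitutability of $D$ it shrinks as $E(M)$ grows. The third inclusion follows from the first two. The inequalities are the law of aggregate demand for $D$ and for $C$.
\end{proof}

Let $M^0=\emptyset$ and $M^{k+1}=F_P(M^k)$. By Lemma \ref{lem:mono}, these sets increase to the least fixed point of $F_P$, which we denote by $M_P$. Every move in $M^k$ is due at $M^k$.

\begin{lemma}\label{lem:status}
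Suppose that every move of $i$ in $M$ is due at $M$. Then $\delta_i(M)=1$ if $i$ is pending, and $\delta_i(M)=0$ otherwise. If $i\in V(M)$ is not pending, there is $x\succeq_i\emptyset$ such that her moves in $M$ are the $(i,x')$ with $x'\succeq_i x$, and she holds exactly $(i,x)$ if $x\in J$ and nothing if $x=\emptyset$.
\end{lemma}

\begin{proof}
If $i\notin V(M)$, she has no due moves and hence no moves in $M$, and $\delta_i(M)=0$. Otherwise, let $x$ be her best element of $J\cup\{\emptyset\}$ with $(i,x)\notin R(M)$. Her due moves are the $(i,x')$ with $x'\succeq_i x$, and all of them except $(i,x)$ lie in $R(M)$. There are three cases.
\begin{itemize}
\item If $(i,x)\notin M$, she is pending, has not withdrawn, and holds nothing. Thus $\delta_i(M)=1$.
\item If $(i,x)\in M$ and $x\in J$, she is in $L(M)$ and holds exactly $(i,x)$.
\item If $(i,x)\in M$ and $x=\emptyset$, she is not in $L(M)$ and holds nothing.
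\end{itemize}
In the last two cases, she is not pending and $\delta_i(M)=0$.
\end{proof}

The proof shows that the individuals pending at $M^k$ are those on the select list who hold nothing, and that each has exactly one new due move. Hence $M^k$ is the set of moves made in the first $k$ steps of SL-DA. Therefore $\varphi(P)=H(M_P)$, and $V(M_P)$ is the set of invited individuals.

\subsection{Fixed Points}

\begin{lemma}\label{lem:fixed}
If $F_P(M)=M$, then $\mu=H(M)$ is a doubly stable matching, $S(\mu)=L(M)$, and
\begin{equation}\label{eq:moves}
M=\{(i,x): i\in V(M),\ x\succeq_i\mu(i)\}.
\end{equation}
Conversely, every doubly stable matching equals $H(M)$ for some fixed point $M$ of $F_P$.
\end{lemma}

\begin{proof}
At a fixed point, every move is due and nobody is pending. By Lemma \ref{lem:status}, $\mu$ is an individually rational matching, the set $S=S(\mu)$ equals $L(M)$, and \eqref{eq:moves} holds. By \eqref{eq:irc}, $C(\mu)=\mu$ and $D(S)=S$. Let $j\succ_i\mu(i)$. If $i\in V(M)$, then $(i,j)\in A(M)$, and \eqref{eq:irc} gives $C(\mu\cup\{(i,j)\})=\mu$. If $i\notin V(M)$, then $i\notin S\cup E(M)$, and \eqref{eq:irc} gives $D(S\cup\{i\})=S$. So $\mu$ is doubly stable.

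Conversely, let $\mu$ be doubly stable, with $S=S(\mu)$. Let $E$ be the set of individuals $i\notin S$ such that $(i,j)\notin C(\mu\cup\{(i,j)\})$ for every job $j$ acceptable to $i$. Set
\[M=\{(i,x): i\in S\cup E,\ x\succeq_i\mu(i)\},\]
so that $E(M)=E$. Each $e\in A(M)\setminus\mu$ is rejected from $\mu\cup\{e\}$. This follows from double stability if its individual is in $S$, and from the definition of $E$ otherwise. Substitutability gives $H(M)\subseteq\mu$, and then \eqref{eq:irc} gives $H(M)=C(\mu)=\mu$. Likewise, double stability implies that $D$ rejects each $i\notin S\cup E$ from $S\cup\{i\}$, so $L(M)=D(S)=S$. Thus $V(M)=S\cup E$ and $R(M)=A(M)\setminus\mu$, which gives $F_P(M)=M$.
\end{proof}

\subsection{The Completed 2SMH Rule}

\begin{lemma}\label{lem:completed}
The completed 2SMH rule is acceptant and regular.
\end{lemma}

\begin{proof}
It is acceptant by construction, and so obeys the law of aggregate demand. Let $f$ be the 2SMH rule and $q$ the number of positions. The completed rule rejects $i$ from $Y$ if and only if $i\in Y\setminus f(Y)$ and at least $q-|f(Y)|$ members of $Y\setminus f(Y)$ have higher merit than $i$. By (F1), both conditions persist when $Y$ grows.
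\end{proof}

\section{Proofs of Theorems \ref{thm:opt}--\ref{thm:linear}}

\subsection{Proof of Theorem \ref{thm:opt}}

By Lemma \ref{lem:fixed}, $\mu$ is doubly stable, and $\nu=H(M)$ for a fixed point $M\supseteq M_P$.

(i) We have $S(\nu)\subseteq I\setminus E(M)\subseteq I\setminus E(M_P)$, and $D$ chooses $S(\mu)$ from the last set. Apply \eqref{eq:irc}.

(ii) If $i\in S(\mu)$ and $j\succ_i\mu(i)$, then $(i,j)\in R(M_P)\subseteq R(M)$, so $\nu(i)\ne j$.

(iii) By Lemmas \ref{lem:mono} and \ref{lem:fixed},
\[|\mu|=|H(M_P)|\le|H(M)|=|\nu|=|L(M)|\le|L(M_P)|=|\mu|.\]
If $C$ is separable, each job holds at least as many applications at $M$ as at $M_P$. Since the totals are equal, so are the numbers at each job. \qed

\subsection{Proof of Theorem \ref{thm:sp}}

Suppose that $P$ and $P'$ agree outside a nonempty set $G$. Let $\mu=\varphi(P)$ and $\nu=\varphi(P')$, and suppose that $\nu(i)\succ_i\mu(i)$ for all $i\in G$. Preferences, due moves and pending individuals refer to $P$ unless we say otherwise.

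Let $G_1=G\cap V(M_P)$. If $G_1$ is empty, then $F_P$ and $F_{P'}$ agree on all subsets of $M_P$. Hence $M_{P'}=M_P$ and $\nu=\mu$, a contradiction. So the set
\[B^*=\{(i,\nu(i)):i\in G_1\}\]
is nonempty. It consists of applications, because $\nu(i)\succ_i\mu(i)\succeq_i\emptyset$. We have $B^*\subseteq M_P$ by \eqref{eq:moves}, and $B^*\subseteq H(M_{P'})$.

We first let the rest of the market respond to a given set of moves by the coalition. Let $F^-(M)$ be the set of due moves of individuals outside $G$, which is the same under $P$ and $P'$. For a set $B$ of moves by members of $G$, let $[B]$ be the least fixed point of the monotone map $M\mapsto B\cup F^-(M)$. It has the following properties.
\begin{itemize}
\item $[B]$ increases with $B$, and it is contained in every $M$ with $B\cup F^-(M)\subseteq M$.
\item The moves of members of $G$ in $[B]$ are exactly those in $B$.
\item The moves of any $i\notin G$ in $[B]$ are exactly her due moves. So $\delta_i([B])=0$ by Lemma \ref{lem:status}.
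\end{itemize}

\textit{Step 1: $\delta([B^*])\le0$.} By the first property, $[B^*]$ is contained in both $M_P$ and $M_{P'}$. No pair in $B^*$ is rejected at $M_{P'}$, so none is rejected at $[B^*]$. Thus each $i\in G_1$ holds an application, and $\delta_i([B^*])\le0$. Each $i\in G\setminus G_1$ lies outside $V(M_P)$ and therefore outside $L([B^*])$, so again $\delta_i([B^*])\le0$. Summing over all individuals proves the claim.

\textit{Step 2: Reaching $M_P$ one coalition move at a time.} Let $B_0=\emptyset$. As long as some member of $G$ has a move that is due at $[B_t]$ and is not in $B_t$, add one such move to obtain $B_{t+1}$. By induction and Lemma \ref{lem:mono}, $[B_t]\subseteq M_P$ and every move in $[B_t]$ is due at $[B_t]$. When the process stops, $[B_t]$ is a fixed point of $F_P$ contained in $M_P$, so it equals $M_P$. Hence there is a first index $t\ge1$ with $B^*\subseteq B_t$. For this index,
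\[B_t\setminus B_{t-1}=\{(i,\nu(i))\}\quad\text{for some }i\in G_1.\]

\textit{Step 3: The contradiction.} By Lemma \ref{lem:mono} and Step 1, $\delta([B_t])\le\delta([B^*])\le0$. By Lemma \ref{lem:status}, $\delta([B_t])$ is the number of individuals pending at $[B_t]$. So nobody is pending, and $[B_t]=M_P$. By \eqref{eq:moves}, the move $(i,\mu(i))$ belongs to $B_t$. It differs from $(i,\nu(i))$, so it belongs to $B_{t-1}$ and is due at $[B_{t-1}]$. Since $\nu(i)\succ_i\mu(i)$, this requires $(i,\nu(i))\in R([B_{t-1}])$. Hence $(i,\nu(i))\in B_{t-1}$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:unique}}

Let $\mu=\varphi(P)$ and $\nu=\psi(P)$, and suppose that they differ. By Theorem \ref{thm:opt}, there is a pair $(i,j)\in\mu\setminus\nu$, and $j\succ_i\nu(i)$.

In case (a), let $z$ be an acceptant job with a vacancy under $\mu$. By Theorem \ref{thm:opt}(iii), it also has a vacancy under $\nu$, so it rejects nobody at a fixed point that yields $\nu$. At that fixed point, $i$ is invited and is rejected by every job that she weakly prefers to $j$. Hence $j\succ_i z$.

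Construct $P'$ by changing only the list of $i$. Keep it unchanged down to $j$. In case (a), make $z$ the only acceptable job after $j$. In cases (b) and (c), make no job acceptable after $j$. Since $(i,j)\notin R(M_P)$, the maps $F_P$ and $F_{P'}$ agree on all subsets of $M_P$. So $M_{P'}=M_P$ and $\varphi(P')=\mu$. By Lemma \ref{lem:fixed}, $\psi(P')=H(M')$ for a fixed point $M'\supseteq M_P$ of $F_{P'}$.

Suppose that $(i,j)\in R(M')$. Then the next move on the new list of $i$ lies in $M'\setminus M_P$. This is impossible in each of the three cases.
\begin{enumerate}
\item[(a)] By Theorem \ref{thm:opt}(iii) at $P'$, job $z$ holds the same number of applications at $M'$ as at $M_P$, and this number is below $q_z$. So $z$ holds all its applications at both sets. But it has strictly more applications at $M'$.
\item[(b)] Here $i\in E(M')\setminus E(M_P)$. Thus $|\psi(P')|\le|I|-|E(M')|<|I|-|E(M_P)|=|\mu|$, contrary to Theorem \ref{thm:opt}(iii).
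\item[(c)] Here $i\in E(M')$, so $i$ is appointed under $\varphi(P')$ but not under $\psi(P')$.
\end{enumerate}
Therefore $(i,j)\in H(M')$. Then $\psi(P')(i)=j\succ_i\psi(P)(i)$, which contradicts strategy-proofness. \qed

\subsection{Proof of Theorem \ref{thm:india}}

The rules are regular by (F1) and Lemma \ref{lem:completed}, so Theorem \ref{thm:sp} applies. Part (ii) and the first sentence of part (i) follow from Lemma \ref{lem:fixed}.

Suppose that an individual who finds every job acceptable withdraws. Then at some $M^k$ she is pending and has been rejected by every job. Every job is then full, so $|H(M^k)|=\sum_j q_j\ge|L(M^k)|$. But Lemma \ref{lem:status} gives $\delta(M^k)\ge1$, a contradiction. This proves (i).

For (iii), note first that a 2SMH rule that chooses $i$ from a set containing $i'$ also chooses $i'$. This follows from no justified envy, because replacing $i$ by $i'$ cannot lower any $n^v$. The same holds for the completed rule, whose last stage is by merit. Now suppose that $\varphi(P)(i)=j\succ_{i'}\varphi(P)(i')$. If $i'$ is invited, then by (ii) job $j$ chooses $i$ and rejects $i'$ from the same set. If she is not invited, then $D$ does so from $I\setminus E(M_P)$. Both are impossible. \qed

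\subsection{Proof of Theorem \ref{thm:class}}

Clearly (ii) implies (iii), and (iii) implies (iv).

\medskip\noindent\textbf{(i) implies (ii).} We use standard facts about laminar matroids. Given caps on a family of sets no two of which cross, the sets that respect all the caps form a matroid. Given a strict order, the \textit{greedy rule} scans the available elements in that order and accepts each one that can be added without exceeding a cap. It is regular \citep{Fleiner03}. For every initial segment $Z$ of the order, the elements of $Y\cap Z$ that it accepts from $Y$ form a basis of $Y\cap Z$. Consequently:
\begin{quote}
($*$) If $e\notin Z$ and some feasible subset of $Y\cap Z$ fills a capped set containing $e$, then the accepted elements of $Y\cap Z$ also fill a capped set containing $e$.
\end{quote}
Indeed, both statements say that $Y\cap Z$ spans $e$.

The maximal active market-wide quotas concern disjoint sets of individuals. Order the individuals by listing these sets one after another, each in its priority order, followed by everyone else. Let $D$ be the greedy rule for this order and the market-wide caps.

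Among the other active quotas, the maximal ones cover disjoint sets of pairs. Order the pairs by listing these sets one after another, followed by the pairs they do not cover. Within each set, use the priority of the individuals, and order the pairs of one individual in any fixed way. Let $C$ be the greedy rule for this order and these caps. Since nested active quotas agree, the two orders respect the priorities of the quotas used in their respective rules.

By Theorem \ref{thm:sp}, SL-DA with these rules is weakly group strategy-proof. Its outcome $\mu$ is individually rational and respects all the caps. Let $j\succ_i\mu(i)$.

If $i$ is not invited, then $D$ rejects her from $I\setminus E(M_P)$ while choosing $S(\mu)$. So a market-wide quota that covers $(i,j)$ is filled by individuals of higher priority.

If $i$ is invited, then $(i,j)\in R(M_P)$. Let $k$ be the first index with $(i,j)\in R(M^k)$. Since $M^k=F_P(M^{k-1})$, individual $i$ has made no move below $j$ in $M^k$, and all her applications above $j$ have been rejected. So she holds nothing at $M^k$. Hence some quota covering $(i,j)$ is filled by pairs in $H(M^k)$ of \textit{other} individuals, all of higher priority. Let $Q^*$ be the maximal quota used in $C$ that contains this quota. Let $Z$ be the initial segment of the order that ends just before the first pair of $i$ covered by $Q^*$. Apply ($*$) with $Y=A(M_P)$ and $e=(i,j)$. It shows that some quota covering $(i,j)$ is filled by pairs in $\mu\cap Z$. That quota lies within $Q^*$, so these pairs belong to individuals of higher priority than $i$. Thus $\mu$ is stable.

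\medskip\noindent\textbf{(iv) implies (i).} Consider a cycle $e_1\to e_2\to\dots\to e_m\to e_1$ of individual--job pairs, where $m$ is odd. Label each arrow by an individual or a quota. The labels must be distinct, and each label must involve or cover exactly the two pairs of the cycle that its arrow joins. In the cycles below, each quota joins pairs of different individuals, and every individual with two pairs is a label.

Make exactly the pairs of the cycle acceptable. Give the quotas on the arrows cap one, and leave all others inactive. No two active quotas are nested, so we may choose preferences and priorities such that each label favors $e_{l+1}$ over $e_l$. In a stable matching $\mu$, feasibility gives $e_l\in\mu\Rightarrow e_{l+1}\notin\mu$. If $e_l\notin\mu$, then either its individual holds a better pair or a quota covering it is filled by an individual of higher priority. Either way, $e_{l+1}\in\mu$. Membership in $\mu$ therefore alternates around an odd cycle, which is impossible.

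It remains to find such a cycle when $\calq$ is not a bihierarchy. In the following four cases, a job used as a label stands for its capacity.

\textit{Case 1: Two market-wide quotas $Q_1=G_1\times J$ and $Q_2=G_2\times J$ cross.} Take individuals $a,b,c$ with types in $G_1\setminus G_2$, $G_2\setminus G_1$ and $G_1\cap G_2$, and two jobs $x,y$. Use
\[(a,x)\link{x}(b,x)\link{Q_2}(c,y)\link{Q_1}(a,x).\]

\textit{Case 2: Some quota $Q$ is not a product set.} Then there are $(t,x),(t',y)\in Q$ with $(t',x)\notin Q$. Take $a$ of type $t$ and $b$ of type $t'$. Use
\[(a,x)\link{x}(b,x)\link{b}(b,y)\link{Q}(a,x).\]

\textit{Case 3: Two crossing quotas $Q_1,Q_2$ both avoid a job $z$.} Take $(t_1,j_1)\in Q_1\setminus Q_2$, $(t_2,j_2)\in Q_2\setminus Q_1$ and $(t_3,j_3)\in Q_1\cap Q_2$. Take distinct individuals $a,b,c$ of types $t_1,t_2,t_3$. Use
\[(a,j_1)\link{a}(a,z)\link{z}(b,z)\link{b}(b,j_2)\link{Q_2}(c,j_3)\link{Q_1}(a,j_1).\]

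\textit{Case 4: Two regional quotas $Q_1=T\times K_1$ and $Q_2=T\times K_2$ cross.} Take $x\in K_1\setminus K_2$, $y\in K_1\cap K_2$, $z\in K_2\setminus K_1$, and two individuals $a,b$. Use
\[(b,x)\link{b}(b,z)\link{Q_2}(a,y)\link{Q_1}(b,x).\]

Suppose that none of these cases occurs. Then no two market-wide quotas cross, and every quota is a product $G\times K$. If $G\ne T$ and $2\le|K|<|J|$, this quota crosses the capacity of a job in $K$, and both avoid a job outside $K$. That is Case 3. So every quota that is not market-wide is regional or local. Two such quotas can cross only if both are regional, which is Case 4, or both are local to the same job, which is Case 3. Hence $\calq$ is a bihierarchy. \qed

\subsection{Proof of Theorem \ref{thm:linear}}

When caps can be adjusted, one individual's report cannot force a change in the outcome. The following lemma shows that a strategy-proof mechanism must nevertheless concede whatever a group can force through its lower choices.

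\begin{lemma}\label{lem:tails}
Let $U$ be a set of individuals of the same type, ordered among themselves in the same way by every active quota that ranks them. Suppose that all of them rank job $j$ first under both $P$ and $P'$, and that the two profiles agree outside $U$. Suppose also that every $n$-stable matching at $P'$ assigns all of $U$ to $j$. Then every strategy-proof and $n$-stable mechanism assigns all of $U$ to $j$ at $P$ with probability one.
\end{lemma}

\begin{proof}
List $U$ as $u_1,u_2,\dots$ in decreasing priority. Let $P^k$ be the profile in which $u_1,\dots,u_k$ report as in $P$ and all others report as in $P'$. We show by induction that all of $U$ receive $j$ with probability one at $P^k$. This is true for $k=0$.

If it is true for $k-1$, then $u_k$ receives $j$ with probability one at $P^k$, since otherwise she would gain by reporting as in $P'$. Let $\mu$ be any matching that occurs at $P^k$, and let $l<k$. Every quota that covers $(u_l,j)$ also covers $(u_k,j)\in\mu$, so it is not filled by individuals who all outrank $u_l$. Hence $\mu(u_l)=j$. Thus everyone whose report differs between $P^k$ and $P'$ has her first choice, and so $\mu$ is also $n$-stable at $P'$. By hypothesis, it assigns all of $U$ to $j$.
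\end{proof}

We construct a market with two groups $U$ and $W$. Each group has a \textit{long} list of two jobs, and a \textit{short} list containing only the first of them. Within every group of individuals, all quotas use one fixed order. We verify three claims about $n$-stable matchings.
\begin{enumerate}
\item[(A)] If both groups report short lists, all of $W$ receive their first choice.
\item[(B)] If both groups report long lists, all of $U$ receive their first choice.
\item[(C)] If $U$ reports short lists and $W$ reports long lists, some member of $U\cup W$ does not receive her first choice.
\end{enumerate}
These claims prove the theorem. Apply Lemma \ref{lem:tails} to $W$ using (A), and to $U$ using (B). A strategy-proof and $n$-stable mechanism would then give both groups their first choices at the profile in (C), which is impossible.

Below, a quota \textit{excludes} an individual if it is filled, under the adjusted caps, by individuals who all outrank her. Quotas that are not listed are inactive. Since $\calq$ is not a bihierarchy, one of the following two cases applies.

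\medskip\noindent\textbf{Case 1: Two quotas $Q_1,Q_2$ that are not market-wide cross.} Let $z$ be an ordinary job. Its capacity is disjoint from every other quota that is not market-wide, so $Q_1$ and $Q_2$ both avoid $z$. Take $(t,x)\in Q_1\cap Q_2$ and $(t',y)\in Q_2\setminus Q_1$. The market has $26n$ individuals:
\[
\begin{array}{c|c|c|c}
\text{group}&\text{size}&\text{type}&\text{(long) list}\\\hline
B&10n&t&x,\ z\\
U&10n&t&x,\ z\\
W&6n&t'&z,\ y
\end{array}
\qquad
\begin{array}{c|c|c|c}
\text{quota}&\text{cap}&\text{adjusted cap}&\text{priority}\\\hline
Q_1&11n&[10n,12n]&B,U,W\\
Q_2&14n&[13n,15n]&U,W,B\\
z&7n&[6n,8n]&B,U,W
\end{array}
\]
Group $B$ always reports the list shown. No two active quotas are nested.

(A) Every acceptable pair covered by $Q_2$ is also covered by $Q_1$. So $Q_2$ covers at most $12n$ pairs of the matching and is not filled. Quota $Q_1$ cannot exclude a member of $B$, so all of $B$ receive $x$. Then only members of $W$ can be at $z$, and its capacity excludes none of them.

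(B) Suppose that some member of $B$ receives $x$. Then $Q_2$ excludes no member of $U\cup W$. Either all of $U$ receive $x$ or $Q_1$ is filled, so at least $10n$ members of $B\cup U$ receive $x$. At most $12n$ do, so at least $8n$ do not. These individuals list $z$ next and outrank $W$ there. If a member of $W$ received $z$, they would all receive $z$ too, exceeding its cap. So no member of $W$ receives $z$, and all of $W$ receive $y$. Then $Q_2$ covers at least $16n$ pairs of the matching, which exceeds its cap.

Hence no member of $B$ receives $x$. Neither $Q_1$ nor $Q_2$ can then exclude a member of $U$, so all of $U$ receive $x$.

(C) Suppose that all of $U$ receive $x$ and all of $W$ receive $z$. At most $2n$ members of $B$ receive $x$. The others outrank $W$ at $z$ and must therefore receive $z$. This places at least $14n$ individuals at $z$, a contradiction.

\medskip\noindent\textbf{Case 2: Two market-wide quotas $Q_1=G_1\times J$ and $Q_2=G_2\times J$ cross.} Take $t\in G_1\cap G_2$, $t'\in G_1\setminus G_2$, and three distinct jobs $x,y,z$. The market has $40n$ individuals:
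\[
\begin{array}{c|c|c|c}
\text{group}&\text{size}&\text{type}&\text{(long) list}\\\hline
B&10n&t&y\\
B'&10n&t&x\\
U&10n&t'&y,\ z\\
W&10n&t'&x,\ z
\end{array}
\qquad
\begin{array}{c|c|c|c}
\text{quota}&\text{cap}&\text{adjusted cap}&\text{priority}\\\hline
Q_1&28n&[27n,29n]&U,W,B',B\\
Q_2&11n&[10n,12n]&B,B'\\
x&13n&[12n,14n]&B',W,B,U\\
y&11n&[10n,12n]&B,U,B',W
\end{array}
\]
Groups $B$ and $B'$ always report the lists shown. Since $Q_1$ and $Q_2$ cross, neither $G_1$ nor $G_2$ equals $T$. So no two active quotas are nested.

(A) Only $x$ and $y$ are acceptable to anyone, so at most $26n$ individuals are appointed and $Q_1$ is not filled. Neither $Q_2$ nor the capacity of $y$ can exclude a member of $B$, so all of $B$ receive $y$. The cap of $Q_2$ then allows at most $2n$ members of $B'$ to be appointed. So the capacity of $x$ excludes no member of $W$.

(B) Suppose that some member of $B$ is appointed. Then $Q_1$ excludes no member of $U\cup W\cup B'$. All of $U\cup W$ are appointed, because $Q_1$ is the only active quota that covers their pairs with $z$. The capacity of $x$ cannot exclude a member of $B'$, so either all of $B'$ are appointed or $Q_2$ is filled. In both cases, at least $10n$ members of $B\cup B'$ are appointed. Then $Q_1$ covers at least $30n$ pairs of the matching, which exceeds its cap.

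Hence no member of $B$ is appointed. Neither $Q_1$ nor the capacity of $y$ can then exclude a member of $U$, so all of $U$ receive $y$.

(C) Suppose that all of $U$ receive $y$ and all of $W$ receive $x$. Then at most $2n$ members of $B$ and at most $4n$ members of $B'$ are appointed, so neither $Q_1$ nor $Q_2$ is filled. An unappointed member of $B'$ outranks $W$ at $x$, so no quota excludes her from $x$. This contradicts $n$-stability. \qed

\end{document}
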